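\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{lemma}{section}
\numberwithin{equation}{section}

\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bM}{\mathbf M}
\newcommand{\bI}{\mathbf I}
\newcommand{\bE}{\mathbf E}
\newcommand{\bD}{\mathbf D}
\newcommand{\cL}{\mathcal L}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ol}{\overline}

\begin{document}

\title{Long time solutions for 1D cubic dispersive equations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This article revisits a theorem of Ifrim and Tataru on one dimensional
Schr\"odinger flows with a conservative cubic nonlinearity. The theorem states
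that $L^2$ data of size $\epsilon$ generates a solution which stays small up to
time $\epsilon^{-8}$, and which obeys $L^6$ Strichartz and bilinear $L^2$ bounds
on intervals of length $\epsilon^{-6}$.

We give a short and self-contained proof of the full statement. The solution is
never decomposed in frequency, and the only dispersive result quoted is the
$L^6$ estimate for the free flow. The symbol of the nonlinearity needs just two
bounded derivatives.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

How long does a small solution of a nonlinear dispersive equation stay small?
For cubic flows on the line this is delicate, since dispersion is too weak to
make the nonlinearity perturbative over long times. Two classical lines of work
address the question. One gains time by removing nonresonant terms, either from
the equation, as in Shatah's \emph{normal form method} \cite{Shatah}, or from
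the energy, as in the \emph{I-method} \cite{I-method,I-method2}. The other
produces global solutions from data which decays at spatial infinity, see for
example \cite{HN,IT-NLS}.

A general theory for small data \emph{without} decay began with two papers of
Ifrim and Tataru. In \cite{IT1} they constructed global dispersive solutions for
a class of defocusing Schr\"odinger flows. In \cite{IT2} they removed the sign
condition. Solitons may then rule out global decay, but data of size $\epsilon$
was shown to have a lifespan of order at least $\epsilon^{-8}$. Their method has
since been carried over to quasilinear flows \cite{IT3}, to other dispersion
relations \cite{IT4} and, with Martinez, to negative Sobolev spaces \cite{IMT};
see also the survey \cite{IT-survey}.

The purpose of this article is to give a simpler proof of the main theorem of
\cite{IT2}.

\subsection{The cubic model}
We study the equation
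\begin{equation}\label{nls}
i u_t + u_{xx} = C(u), \qquad u(0) = u_0,
\end{equation}
for $u : \R\times\R \to \mathbb C$. To describe $C$, we use the unitary Fourier
transform and associate to a bounded symbol $m$ the trilinear form
\[
\widehat{T_m(f_1,f_2,f_3)}(\xi) = \frac1{2\pi}\int_{\xi_1-\xi_2+\xi_3=\xi}
m(\xi_1,\xi_2,\xi_3)\, \hat f_1(\xi_1)\ol{\hat f_2(\xi_2)}\hat f_3(\xi_3)
\, d\xi_1 d\xi_3 .
\]
We abbreviate $T_m(f) = T_m(f,f,f)$, so that $T_1(f) = |f|^2 f$. The
nonlinearity is $C(u) = T_c(u)$, where $c$ is symmetric in $\xi_1,\xi_3$ and has
the following properties:
\begin{enumerate}[label=(H\arabic*)]
\item Regularity: $c \in C^2(\R^3)$, and $\partial^\alpha c$ is bounded for
$|\alpha| \leq 2$.
\item Conservative condition: $c(\xi,\xi,\eta)$ is real for all $\xi,\eta\in\R$.
\end{enumerate}
These are the hypotheses of \cite{IT2}, except that there all the derivatives of
$c$ are bounded. They allow both the focusing and the defocusing cubic NLS, and
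they do not impose any conservation law. Throughout, implicit constants depend
only on the bounds in (H1).

\subsection{The main result}
The notion of solution is made precise in Proposition~\ref{p:local}.

\begin{theorem}\label{t:main}
Assume (H1) and (H2). There are $\epsilon_0, c_0 > 0$ so that, whenever
\[
\|u_0\|_{L^2} \leq \epsilon \leq \epsilon_0,
\]
the solution of \eqref{nls} exists on $I_\epsilon = [0,c_0\epsilon^{-8}]$ and
obeys the following bounds, for all intervals $I \subset I_\epsilon$ and all
$x_0 \in \R$:
\begin{enumerate}[label=(\roman*)]
\item Mass bound:
\begin{equation}\label{main-L2}
\|u\|_{L^\infty_t(I_\epsilon;L^2_x)} \lesssim \epsilon.
\end{equation}
\item $L^6$ bound:
\begin{equation}\label{main-L6}
\|u\|_{L^6(I\times\R)}^6 \lesssim \epsilon^6(1+\epsilon^4|I|).
\end{equation}
\item Bilinear $L^2$ bound:
\begin{equation}\label{main-bi}
\|\partial_x(u\,\bar u(\cdot+x_0))\|_{L^2_t(I;H^{-\frac12}_x)}^2
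\lesssim \epsilon^4(1+\epsilon^6|I|).
\end{equation}
\end{enumerate}
In particular, if $|I| \leq \epsilon^{-6}$ then the norms in (ii) and (iii) are
$O(\epsilon^{\frac23})$ and $O(\epsilon^2)$ respectively.
\end{theorem}

This contains Theorem~1 of \cite{IT2}. The proof given there relies on most of
\cite{IT1}. The solution is split into pieces of unit frequency width, which are
measured by maximal frequency envelopes. Corrected density-flux identities are
built for the localized mass and momentum. These give a family of interaction
Morawetz identities, with errors of degree up to ten. Four families of
estimates are then closed in a joint bootstrap, and finally summed over
frequencies.

We use none of the results of these papers. In our argument the $L^6$ bound is
immediate from the local theory, the lifespan is obtained without any bilinear
estimate, and the bilinear estimate comes last, from a single identity. There
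are four ingredients, which we list together with their sources.

\medskip

\emph{1. A local theory on the $\epsilon^{-4}$ time-scale.}
Replacing the space-time Fourier transform by its modulus reduces any bounded
symbol to the symbol $1$. This device is familiar from Bourgain's spaces
\cite{Bourgain,Tao}. It gives \eqref{nls} the same local lifespan
$\epsilon^{-4}$ as the cubic NLS \cite{Tsutsumi}. It also shows that a six-linear
form with a merely bounded symbol contributes $O(\epsilon^6)$ on such an
interval.

\medskip

\emph{2. A corrected mass.}
As in \cite{IT1}, and in the spirit of \cite{I-method2}, we use (H2) to remove
the quartic term from the derivative of the mass. The corrected mass changes by
$O(\epsilon^6)$ in each local step, so $\epsilon^{-4}$ steps are allowed. The
introduction of \cite{IT2} mentions such a combination of Strichartz estimates
and a correction as a heuristic for the exponent $8$, expected to need stronger
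assumptions. By the first ingredient, it does not.

\medskip

\emph{3. One interaction Morawetz functional.}
These functionals originate in \cite{CKSTT}; for the one dimensional versions
and the tensor product viewpoint see \cite{PV,CGT}. We work with
$u(x)\bar v(y)$. Its frequency along the diagonal commutes with both $x-y$ and
the linear flow, so any bounded function of this frequency can serve as a weight.
One choice of weight gives a functional which is bounded on $L^2$, and whose flux
is exactly the quantity in \eqref{main-bi}.

\medskip

\emph{4. A correction for the tensor product.}
Following \cite{IT1}, we split the Morawetz error into a part with a bounded
symbol and a nonresonant part. We remove the latter by correcting
$u(x)\bar v(y)$ itself. The correction is the one already used for the mass,
with the frequency of $v$ as a parameter, and the resulting terms are all
controlled by the linear flux identity and the Cauchy--Schwarz inequality.

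\medskip

The longer argument of \cite{IT1,IT2} yields more than Theorem~\ref{t:main},
namely frequency envelope bounds and, in the defocusing case, global solutions.
We do not recover these.

\subsection{An outline of the paper}
Section~\ref{s:local} contains the multilinear bounds and the local theory. In
Section~\ref{s:energy} we construct the correction, and obtain the lifespan
together with \eqref{main-L2} and \eqref{main-L6}. The bilinear bound is proved
in Section~\ref{s:Morawetz}. We close in Section~\ref{s:sharp} by testing the
estimates on solitons.

\section{Multilinear bounds and local well-posedness}\label{s:local}

We write $\|\cdot\|$ and $(f,g) = \int f \bar g$ for the norm and the inner
product in $L^2(\R)$ or $L^2(\R^2)$, and we set
\[
P = i\partial_t+\partial_x^2, \qquad D = -i\partial_x, \qquad
\la\xi\ra = (1+\xi^2)^{\frac12}.
\]
The one estimate we quote is that of Strichartz \cite{Strichartz},
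\begin{equation}\label{Str}
\|e^{it\partial_x^2}f\|_{L^6(\R^2)} \lesssim \|f\|.
\end{equation}

\subsection{Forms with bounded symbols}
Besides $T_m$ we need the six-linear functionals
\[
\Lambda_m(f_1,\dots,f_6) = \int_{\Gamma} m\,
\hat f_1(\xi_1)\ol{\hat f_2(\xi_2)}\cdots\hat f_5(\xi_5)\ol{\hat f_6(\xi_6)}
\, d\xi_1\cdots d\xi_5,
\]
where $m$ is a function on $\Gamma = \{\xi_1-\xi_2+\xi_3-\xi_4+\xi_5-\xi_6=0\}$.
Functions in $H^2$ have integrable Fourier transforms. Hence for bounded $m$ both
forms are well defined on $H^2$, and $T_m : (H^2)^3 \to H^2$ has norm
$O(\|m\|_{L^\infty})$.

For a compact interval $J$, let $Y(J)$ be the space of all $u \in C(J;L^2)$ with
$Pu \in L^2(J\times\R)$, normed by
\[
\|u\|_{Y(J)} = \|u\|_{L^\infty L^2} + |J|^{\frac12}\|Pu\|_{L^2L^2}.
\]
Here and below, mixed norms are taken over $J$ in time. Equivalently,
$u\in Y(J)$ means that $e^{-it\partial_x^2}u \in H^1(J;L^2)$. We call $u$
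\emph{regular} if $\la D\ra^2 u \in Y(J)$. Regular functions are dense in $Y(J)$.

\begin{lemma}\label{l:multi}
Let $u, u_1,\dots,u_6 \in Y(J)$ be regular. Then, uniformly in $J$,
\begin{align}
\|u\|_{L^6L^6} &\lesssim \|u\|_{Y(J)}, \label{Y-L6}\\
\|T_m(u_1,u_2,u_3)\|_{L^2L^2} &\lesssim
\|m\|_{L^\infty}\prod_{j=1}^3\|u_j\|_{Y(J)}. \label{tri}
\end{align}
If $u_1$ vanishes at both endpoints of $J$, then also
\begin{equation}\label{six}
\Big|\int_J \Lambda_m(u_1,\dots,u_6)\,dt\Big| \lesssim
\|m\|_{L^\infty}\prod_{j=1}^6\|u_j\|_{Y(J)}.
\end{equation}
\end{lemma}

\begin{proof}
Extend $f = e^{-it\partial_x^2}u$ continuously to all times, so that it is affine
on the two intervals of length $|J|$ adjacent to $J$, and zero beyond them. Then
\[
\int_\R |J|^{-1}\|f\|^2 + |J|\,\|\partial_t f\|^2\,dt \lesssim \|u\|_{Y(J)}^2.
\]
Write $f(t) = \int e^{it\sigma}f_\sigma\,d\sigma$. Since
$\int (|J|^{-1}+|J|\sigma^2)^{-1}d\sigma = \pi$, the Cauchy--Schwarz inequality
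and Plancherel's theorem give
$\int\|f_\sigma\|\,d\sigma \lesssim \|u\|_{Y(J)}$. Now set
\[
U = \int e^{it\sigma}e^{it\partial_x^2}f_\sigma\,d\sigma, \qquad
U^* = \int e^{it\sigma}e^{it\partial_x^2}f^*_\sigma\,d\sigma, \qquad
\widehat{f^*_\sigma} = |\hat f_\sigma|.
\]
Then $U = u$ on $J$. By \eqref{Str} and Minkowski's inequality,
\[
\|U\|_{L^6(\R^2)}+\|U^*\|_{L^6(\R^2)} \lesssim \|u\|_{Y(J)},
\]
which proves \eqref{Y-L6}.

The space-time Fourier transform of $U^*$ is the modulus of that of $U$, and it
belongs to $L^1\cap L^2$ because $u$ is regular. Thus the space-time Fourier
transform of $T_m(U_1,U_2,U_3)$ is bounded pointwise by $\|m\|_{L^\infty}$ times
that of $U_1^*\ol{U_2^*}U_3^*$. Plancherel's theorem and H\"older's inequality
yield \eqref{tri}. The same majorization gives
\[
\Big|\int_\R\Lambda_m(U_1,\dots,U_6)\,dt\Big| \lesssim
\|m\|_{L^\infty}\iint U_1^*\ol{U_2^*}\cdots U_5^*\ol{U_6^*}\,dx\,dt .
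\]
If $u_1$ vanishes at the endpoints of $J$ then $U_1 = 0$ outside $J$, and
\eqref{six} follows.
\end{proof}

By density, $T_m$ extends to $Y(J)^3$, and \eqref{Y-L6}, \eqref{tri} hold on all
of $Y(J)$.

\subsection{The local result}

\begin{proposition}\label{p:local}
There is $\kappa>0$ with the following property. Let $\delta > 0$, $s \in J$ and
$|J| \leq \kappa\delta^{-4}$. For data with $\|u(s)\| \leq \delta$, the equation
$Pu = C(u)$ has a unique solution in $Y(J)$. It satisfies
$\|u\|_{Y(J)} \leq 2\delta$, and is a Lipschitz function of the data. If
$u(s) \in H^2$ then $u$ is regular, and $u \in C(J;H^2)\cap C^1(J;L^2)$.
\end{proposition}

\begin{proof}
Duhamel's formula gives
$\|u\|_{Y(J)} \leq \|u(s)\| + 2|J|^{\frac12}\|Pu\|_{L^2L^2}$. So by \eqref{tri}
the Duhamel map is a contraction on the ball of radius $2\delta$ in $Y(J)$, as
soon as $|J|^{\frac12}\delta^2$ is small. The same difference estimate, used on
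short subintervals, gives uniqueness in all of $Y(J)$.

For the last claim, observe that
\[
\la D\ra^2 C(u) = T_m(\la D\ra^2u,u,u)+T_m(u,\la D\ra^2u,u)+T_m(u,u,\la D\ra^2u)
\]
with the bounded symbol
$m = c\,\la\xi_1-\xi_2+\xi_3\ra^2/\sum_j\la\xi_j\ra^2$. For small $\kappa$ the
Picard iterates therefore satisfy
\[
\|\la D\ra^2u^{(n+1)}\|_{Y(J)} \leq \|\la D\ra^2 u(s)\|
+\tfrac12\|\la D\ra^2u^{(n)}\|_{Y(J)}.
\]
Hence their limit is regular, and $u_t \in C(J;L^2)$ by the equation.
\end{proof}

\begin{remark}
These are the same solutions as in \cite{IT1,IT2}. Indeed, the local flow used
there is Lipschitz in $L^2$ and commutes with translations, so it preserves
$H^1$. Solutions in $L^\infty H^1$ are unique, since $T_c$ is bounded on $H^1$.
So the two flows agree for $H^2$ data, and then for $L^2$ data by continuity.
\end{remark}

For the rest of the paper we fix $\epsilon$ and use the time grid
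\[
\ell = \tfrac12\kappa(2\epsilon)^{-4}, \qquad t_j = j\ell, \qquad
J_j = [t_{j-1},t_{j+1}].
\]
We say that a solution is \emph{controlled} on $J = J_j$ if it is regular and
$\|u\|_{Y(J)} \leq 4\epsilon$. By Proposition~\ref{p:local}, this holds when
$u(t_j) \in H^2$ and $\|u(t_j)\| \leq 2\epsilon$. For a controlled solution, the
definition of $Y(J)$ and Lemma~\ref{l:multi} give
\begin{equation}\label{control}
\|u\|_{L^\infty L^2}+\|u\|_{L^6L^6}+\|C(u)\|_{L^1L^2} \lesssim \epsilon, \qquad
\|T_m(u)\|_{L^2L^2} \lesssim \|m\|_{L^\infty}\,\epsilon^3 .
\end{equation}

\section{The corrected mass and the lifespan}\label{s:energy}

\subsection{The cubic correction}
Let $h : \R \to \R$ be a $C^2$ function such that $h,h',h''$ are $O(1)$. With
$\xi_4 = \xi_1-\xi_2+\xi_3$, define the trilinear symbol
\begin{equation}\label{qh}
\begin{aligned}
q_h = \tfrac14\big[\, & c(\xi_1,\xi_2,\xi_3)h(\xi_4)+c(\xi_1,\xi_4,\xi_3)h(\xi_2)\\
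&-\bar c(\xi_2,\xi_1,\xi_4)h(\xi_3)-\bar c(\xi_2,\xi_3,\xi_4)h(\xi_1)\,\big].
\end{aligned}
\end{equation}
In this section only $h=1$ is needed. Other choices of $h$ appear in
Section~\ref{s:Morawetz}.

\begin{lemma}\label{l:nf}
Let $u$ be a controlled solution on $J$, and let $Q_h = T_{q_h}(u)$. There is a
bounded symbol $b = b_h$, independent of $u$, so that the functions
\[
B_h = T_b(u), \qquad R_h = T_b(C(u),u,u)-T_b(u,C(u),u)+T_b(u,u,C(u))
\]
satisfy
\begin{equation}\label{nf}
PB_h = Q_h+R_h.
\end{equation}
Moreover, uniformly in $h$,
\begin{equation}\label{nf-bounds}
\|B_h(t)\| \lesssim \epsilon^3, \qquad
\|R_h(t)\| \lesssim \epsilon^2\|C(u)(t)\|, \qquad
\|B_h\|_{L^2L^2}+\|Q_h\|_{L^2L^2} \lesssim \epsilon^3.
\end{equation}
\end{lemma}

\begin{proof}
By (H2) and the symmetry of $c$, both $c(\xi_1,\xi_1,\xi_3)$ and
$c(\xi_1,\xi_3,\xi_3)$ are real. Hence $q_h = 0$ when $\xi_1=\xi_2$. As $q_h$ is
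symmetric in $\xi_1,\xi_3$, it also vanishes when $\xi_3 = \xi_2$. Use the
coordinates $\xi_2$, $\alpha = \xi_1-\xi_2$ and $\beta = \xi_3-\xi_2$.
Integrating $\partial_\alpha q_h$, $\partial_\beta q_h$ and
$\partial_\alpha\partial_\beta q_h$ from $\{\alpha\beta=0\}$, we obtain
\[
|q_h| \lesssim \min\{1,|\alpha|,|\beta|,|\alpha\beta|\}.
\]
On the other hand, $\Omega := \xi_1^2-\xi_2^2+\xi_3^2-\xi_4^2 = -2\alpha\beta$.
So the symbol $b = q_h/\Omega$ satisfies
$|b| \lesssim \la\alpha\ra^{-1}\la\beta\ra^{-1}$. This bound is square integrable
in $(\alpha,\beta)$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{fixed}
\|T_b(f_1,f_2,f_3)\|^2 \lesssim \iiint
|\hat f_1(\xi-\beta)\hat f_2(\xi-\alpha-\beta)\hat f_3(\xi-\alpha)|^2
\,d\alpha\,d\beta\,d\xi = \prod_{j=1}^3\|f_j\|^2.
\end{equation}
The bounds \eqref{nf-bounds} follow from \eqref{fixed} and \eqref{control}.

To obtain \eqref{nf}, differentiate $B_h$ in time and insert
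$iu_t = -u_{xx}+C(u)$. The terms containing $C(u)$ make up $R_h$. The others,
together with $\partial_x^2B_h$, have the symbol $\Omega b = q_h$.
\end{proof}

\subsection{Iterating the local result}

\begin{proposition}\label{p:life}
Let $u_0 \in H^2$ with $\|u_0\| \leq \epsilon \ll 1$. There is an integer
$N \approx \epsilon^{-4}$, independent of $u_0$, so that the solution of
\eqref{nls} exists on $[t_{-1},t_{N+1}]$ and satisfies
$\|u(t_j)\| \leq 2\epsilon$ for $0 \leq j \leq N$. In particular it is controlled
on $J_0,\dots,J_N$.
\end{proposition}

We have $t_N \approx \epsilon^{-8}$, and an interval $I \subset [0,t_N]$ is
covered by $O(1+\epsilon^4|I|)$ of the intervals $J_j$. In view of
\eqref{control}, the proposition therefore gives the lifespan and the bounds
\eqref{main-L2}, \eqref{main-L6} for $H^2$ data.

\begin{proof}
Take $h=1$ and drop it from the notation. Relabeling frequencies shows that each
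of the first two terms in \eqref{qh} contributes $\frac14(C(u),u)$ to $(Q,u)$,
and each of the last two contributes $-\frac14(u,C(u))$. On an interval $J$ where
$u$ is controlled, the identity $i\frac{d}{dt}(f,g) = (Pf,g)-(f,Pg)$ and
\eqref{nf} then give
\[
i\frac{d}{dt}\|u\|^2 = 2(Q,u), \qquad
i\frac{d}{dt}(B,u) = (Q,u)+(R,u)-(B,C(u)).
\]
So the corrected mass $\bM^\sharp = \|u\|^2-2(B,u) = \|u\|^2+O(\epsilon^4)$
satisfies
\[
i\frac{d}{dt}\bM^\sharp = 2(B,C(u))-2(R,u).
\]
After relabeling frequencies, each of the three terms in $(R,u)$ has the form
$(T_m(u),C(u))$ or $(C(u),T_m(u))$, with $m$ bounded. The same is true of
$(B,C(u))$. By \eqref{control},
\begin{equation}\label{increment}
\int_J\Big|\frac{d}{dt}\bM^\sharp\Big|\,dt \lesssim \epsilon^3\cdot\epsilon^3.
\end{equation}

Now suppose that $\|u(t_j)\| \leq 2\epsilon$ for $0 \leq j \leq n$. Then $u$
exists and is controlled on $J_0,\dots,J_n$. Summing \eqref{increment}, we get
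\[
\|u(t_{n+1})\|^2 \leq \epsilon^2+A\epsilon^4+A(n+1)\epsilon^6
\]
with a constant $A$ which depends only on the bounds in (H1). If
$A\epsilon^2 \leq 1$ and $n+1 \leq N := \lfloor A^{-1}\epsilon^{-4}\rfloor$, the
right side is at most $3\epsilon^2$. The proposition follows by induction.
\end{proof}

\section{Interaction Morawetz identities and bilinear
\texorpdfstring{$L^2$}{L2} bounds}\label{s:Morawetz}

\subsection{The linear flux identity}
For functions $W$ of $(t,x,y)$ we introduce the operators
\[
\cL = i\partial_t+\partial_x^2-\partial_y^2, \qquad
\bD = -i(\partial_x+\partial_y), \qquad
SW = \sgn(x-y)W,
\]
and the trace $\gamma W(t,x) = W(t,x,x)$. Since $\bD$ generates the translations
along the diagonal, any bounded multiplier $m(\bD)$ commutes with $S$ and $\cL$,
and $\gamma\, m(\bD) = m(D)\gamma$.

\begin{lemma}\label{l:flux}
For $W,Z \in C(J;H^2(\R^2))\cap C^1(J;L^2(\R^2))$ we have
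\begin{equation}\label{flux}
\frac{d}{dt}(SW,Z) = 4(D\gamma W,\gamma Z)-i(S\cL W,Z)+i(SW,\cL Z),
\end{equation}
and
\begin{equation}\label{trace}
\||D|^{\frac12}\gamma W\|_{L^2L^2}^2 \lesssim
\|W\|_{L^\infty L^2}^2+\int_J\|\cL W\|\,\|W\|\,dt.
\end{equation}
\end{lemma}

\begin{proof}
We have $W_t = -(\partial_x-\partial_y)\bD W-i\cL W$, and similarly for $Z$. The
terms containing $\cL$ give the last two terms in \eqref{flux}. Because $\bD$ is
symmetric and commutes with $S$, the others add up to
\[
-\iint\sgn(x-y)\,(\partial_x-\partial_y)\big(\bD W\,\ol Z\big)\,dx\,dy
= 4\int \bD W(x,x)\,\ol{Z(x,x)}\,dx.
\]
This proves \eqref{flux}. For \eqref{trace}, apply \eqref{flux} to the pair
$\sgn(\bD)W$, $W$ and integrate over $J$.
\end{proof}

When $W = u(x)\bar v(y)$ is a product of free waves, \eqref{trace} is the
bilinear estimate of Ozawa and Tsutsumi \cite{OT}.

\subsection{The interaction functional}
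Let $u,v$ be two regular solutions of the equation in \eqref{nls}, and write
$f\otimes\bar g$ for $f(x)\bar g(y)$. We set
\[
w = u\otimes\bar v, \qquad \mu(a) = \frac{a}{\la a\ra}, \qquad
\bI = (S\mu(\bD)w,w).
\]
Then $|\bI| \leq \|u\|^2\|v\|^2$, and
\[
\cL w = C(u)\otimes\bar v-u\otimes\ol{C(v)}.
\]
Apply \eqref{flux} to the pair $\mu(\bD)w$, $w$. As $S\mu(\bD)$ is self-adjoint,
the terms containing $\cL$ add up to $2\operatorname{Im}(S\mu(\bD)\cL w,w)$.
Since $\mu$ is odd, $S\mu(\bD)$ commutes with the antiunitary map
$W(x,y) \mapsto \ol{W(y,x)}$, which takes $f\otimes\bar g$ to $g\otimes\bar f$.
So the two terms in $\cL w$ make contributions of the same form, and we arrive at
\begin{equation}\label{Morawetz}
\frac{d}{dt}\bI = 4\|\partial_x(u\bar v)\|_{H^{-\frac12}}^2
+2\bE(u,v)+2\bE(v,u),
\end{equation}
where
\[
\bE(u,v) = \operatorname{Im}\big(S\mu(\bD)(C(u)\otimes\bar v),\,u\otimes\bar v\big).
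\]

We estimate this error against the tent functions
$\phi_j(t) = \max\{0,1-|t-t_j|/\ell\}$.

\begin{proposition}\label{p:error}
If $u$ and $v$ are both controlled on $J_j$, then
\begin{equation}\label{error}
\Big|\int\phi_j\,\bE(u,v)\,dt\Big| \lesssim \epsilon^6.
\end{equation}
\end{proposition}

We first show that this completes the proof of the theorem.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Choose $c_0$ so that $I_\epsilon \subset [0,t_N]$. Suppose first that
$u_0 \in H^2$, in which case only \eqref{main-bi} remains to be proved. Let
$v = u(\cdot+x_0)$. By Proposition~\ref{p:life}, both $u$ and $v$ are controlled
solutions on $J_0,\dots,J_N$. Given $I \subset I_\epsilon$, we can add
$O(1+\epsilon^4|I|)$ consecutive functions $\phi_j$, with $0\leq j\leq N$, to
obtain a function $\phi \geq 0$ which equals $1$ on $I$ and has
$\int|\phi'| = 2$. Integrating \eqref{Morawetz} against $\phi$ and using
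\eqref{error}, we get
\[
\int_I\|\partial_x(u\bar v)\|_{H^{-\frac12}}^2\,dt
\lesssim \int|\phi'|\,|\bI|\,dt+\epsilon^6(1+\epsilon^4|I|)
\lesssim \epsilon^4+\epsilon^{10}|I|.
\]
This is \eqref{main-bi}.

For $u_0 \in L^2$, approximate it by $H^2$ data of norm at most $\epsilon$. By
the Lipschitz dependence in Proposition~\ref{p:local}, used on $J_0,\dots,J_N$ in
turn, the corresponding solutions converge in each $Y(J_j)$ to a solution with
data $u_0$. The bounds \eqref{main-L2} and \eqref{main-L6} pass to the limit. The
products in \eqref{main-bi} converge in $L^\infty_tL^1_x$, so their spatial
Fourier transforms converge uniformly, and \eqref{main-bi} follows from Fatou's
lemma.
\end{proof}

\subsection{The error estimate}
Here we prove Proposition~\ref{p:error}. We write $J = J_j$, and we use the
notation $\widetilde W(\xi,\eta) = \widehat W(\xi,-\eta)$ for the spatial Fourier
transform with the second variable reflected. Thus $f\otimes\bar g$ corresponds
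to $\hat f(\xi)\ol{\hat g(\eta)}$, while $\bD$ and $\cL$ become $\xi-\eta$ and
$i\partial_t-\xi^2+\eta^2$.

\bigskip

\emph{STEP 1: Splitting the error.}
The integrals
$\frac i\pi\int_{\delta<|\theta|<1/\delta}e^{-iz\theta}\frac{d\theta}{\theta}$
are uniformly bounded, and converge to $\sgn z$ as $\delta\to0$. Hence for
$W,Z \in L^2(\R^2)$ we have
\begin{equation}\label{S}
(SW,Z) = \frac i\pi\int\widetilde W(\xi,\eta)\,
\ol{\widetilde Z(\xi-\theta,\eta-\theta)}\,d\xi\,d\eta\,\frac{d\theta}{\theta}.
\end{equation}
Here and below, integrals with a factor $1/\theta$ are understood as limits of
these symmetric truncations. All the truncated integrals converge absolutely, as
$\hat u,\hat v \in L^1\cap L^2$.

We insert the definition of $C(u)$ and use the variables
\[
\xi = \xi_1-\xi_2+\xi_3, \qquad \xi_4 = \xi-\theta, \qquad
\xi_5 = \eta-\theta, \qquad \xi_6 = \eta.
\]
Then $(\xi_1,\dots,\xi_6) \in \Gamma$, $\theta = \xi_6-\xi_5$ and
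$\xi-\eta = \xi_4-\xi_5$. With the abbreviation
$\Lambda[m] = \Lambda_m(u,u,u,u,v,v)$, formula \eqref{S} gives
\[
2\pi^2\,\bE(u,v) = \operatorname{Re}\,
\Lambda\big[c(\xi_1,\xi_2,\xi_3)\mu(\xi_4-\xi_5)/\theta\big].
\]
The value of $\Lambda[m]$ is unchanged if we exchange $\xi_1,\xi_3$ or
$\xi_2,\xi_4$ in $m$, and these exchanges fix $\theta$. Conjugating $\Lambda[m]$
amounts to conjugating $m$ and evaluating it at
$(\xi_2,\xi_1,\xi_4,\xi_3,\xi_6,\xi_5)$, which reverses the sign of $\theta$.
Therefore $2\pi^2\bE(u,v) = \Lambda[p/\theta]$, where
\[
\begin{aligned}
p = \tfrac14\big[\, & c(\xi_1,\xi_2,\xi_3)\mu(\xi_4-\xi_5)
+c(\xi_1,\xi_4,\xi_3)\mu(\xi_2-\xi_5)\\
&-\bar c(\xi_2,\xi_1,\xi_4)\mu(\xi_3-\xi_6)
-\bar c(\xi_2,\xi_3,\xi_4)\mu(\xi_1-\xi_6)\,\big].
\end{aligned}
\]

Let $\mu_\eta = \mu(\cdot-\eta)$. If we increase both $\xi_4$ and $\xi_5$ by
$\theta$, they become $\xi_1-\xi_2+\xi_3$ and $\eta$, so $p$ turns into the symbol
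$q_{\mu_\eta}(\xi_1,\xi_2,\xi_3)$ of \eqref{qh}. Since $p$ is Lipschitz,
\[
p = q_{\mu_\eta}+\theta r, \qquad \|r\|_{L^\infty} \lesssim 1.
\]
Reading \eqref{S} backwards for the first term, we conclude that
\begin{equation}\label{split}
\bE(u,v) = \frac1{2\pi^2}\Lambda[r]-i(SF^4,w), \qquad
\widetilde{F^4}(\xi,\eta) = \hat Q_{\mu_\eta}(\xi)\,\ol{\hat v(\eta)}.
\end{equation}

\bigskip

\emph{STEP 2: The part with a bounded symbol.}
The function $\phi_j u$ is regular and vanishes at the endpoints of $J$. As
$|\phi_j'| \leq 2/|J|$, it satisfies $\|\phi_j u\|_{Y(J)} \lesssim \epsilon$. So
\eqref{six} gives
\[
\Big|\int\phi_j\,\Lambda[r]\,dt\Big|
= \Big|\int_J\Lambda_r(\phi_j u,u,u,u,v,v)\,dt\Big| \lesssim \epsilon^6.
\]

\bigskip

\emph{STEP 3: The nonresonant part.}
We apply Lemma~\ref{l:nf} with $h = \mu_\eta$, and define $G$ and $F^6$ by
\[
\widetilde G(\xi,\eta) = \hat B_{\mu_\eta}(\xi)\,\ol{\hat v(\eta)}, \qquad
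\widetilde{F^6}(\xi,\eta) = \hat R_{\mu_\eta}(\xi)\,\ol{\hat v(\eta)}
-\hat B_{\mu_\eta}(\xi)\,\ol{\widehat{C(v)}(\eta)}.
\]
The forms $T_{b_h}$ are bounded on $H^2$ and on $L^2$ uniformly in $\eta$, so $G$
has the regularity required in Lemma~\ref{l:flux}. By \eqref{nf},
\[
\cL G = F^4+F^6.
\]
The first two bounds in \eqref{nf-bounds}, together with \eqref{control}, yield
\begin{equation}\label{G1}
\|G\|_{L^\infty L^2}+\|F^6\|_{L^1L^2} \lesssim \epsilon^4, \qquad
\|w\|_{L^\infty L^2}+\|\cL w\|_{L^1L^2} \lesssim \epsilon^2.
\end{equation}
Next, the equation for $v$ shows that for $t \in J$
\[
|\hat v(t,\eta)| \leq g(\eta) :=
|\hat v(t_j,\eta)|+\int_J|\widehat{C(v)}(s,\eta)|\,ds,
\]
and $\|g\| \lesssim \epsilon$ by \eqref{control}. Integrating first in $(t,\xi)$
and using the last bound in \eqref{nf-bounds}, we obtain
\begin{equation}\label{G2}
\|G\|_{L^2L^2}+\|F^4\|_{L^2L^2} \lesssim \epsilon^3\|g\| \lesssim \epsilon^4.
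\end{equation}
Now we use \eqref{trace}. For $G$ we pair $F^4$ with $G$ by \eqref{G2}, and $F^6$
with $G$ by \eqref{G1}. For $w$ we only need \eqref{G1}. This gives
\begin{equation}\label{G3}
\||D|^{\frac12}\gamma G\|_{L^2L^2} \lesssim \epsilon^4, \qquad
\||D|^{\frac12}\gamma w\|_{L^2L^2} \lesssim \epsilon^2.
\end{equation}

Finally, the identity \eqref{flux} for the pair $G$, $w$ reads
\[
-i(SF^4,w) = \frac{d}{dt}(SG,w)-4(D\gamma G,\gamma w)+i(SF^6,w)-i(SG,\cL w).
\]
By \eqref{G1} and \eqref{G3}, each of the last three terms is $O(\epsilon^6)$ in
$L^1(J)$. Also $|(SG,w)| \lesssim \epsilon^6$ and $\int|\phi_j'| = 2$, so the
first term contributes $O(\epsilon^6)$ when integrated against $\phi_j$. Together
with \eqref{split} and Step 2, this proves \eqref{error}. \qed

\section{Remarks on optimality}\label{s:sharp}

Our proof of \eqref{main-L6} and \eqref{main-bi} simply adds up one contribution
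of size $\epsilon^6$ for each interval of length $\epsilon^{-4}$. The soliton
example in \cite{IT2} explains why nothing is lost in this way. For $c=-2$, the
function
\[
u = \lambda e^{i\lambda^2t}\sech(\lambda x), \qquad 2\lambda = \epsilon^2,
\]
solves \eqref{nls} and has $L^2$ norm $\epsilon$. It is concentrated at
frequencies $O(\lambda)$, and
\[
\|u\|_{L^6(I\times\R)}^6 \approx
\|\partial_x|u|^2\|_{L^2_t(I;H^{-\frac12}_x)}^2 \approx
\lambda^5|I| \approx \epsilon^{10}|I|.
\]
Thus the terms proportional to $|I|$ in Theorem~\ref{t:main} cannot be improved.
It is also conjectured in \cite{IT2} that the time-scale $\epsilon^{-8}$ is sharp
for generic focusing symbols. Our argument does not address that question.

\end{document}
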